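\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{setup}[defn]{Setup}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\LV}{\mathrm{V}}
\newcommand{\rel}{\mathrm{rel}}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\UBC}{UBC}
\setlist[enumerate]{label=\rm(\roman*)}

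\title{Boundedly acyclic covers without uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the uniformity hypothesis from the relative vanishing theorem of Li, L\"oh, and Moraschini. In degree~$n$, we reduce their hypothesis on intersections of subgroups to $n-1$ conditions, and for $n\ge4$ we show that none of these can be omitted. In particular, a closed manifold of positive simplicial volume can be the union of two open sets with boundedly acyclic fundamental groups.

We also show that uniformity is a genuine restriction: There is a sequence of boundedly acyclic groups that is not uniformly boundedly acyclic. Consequently, bounded acyclicity is not preserved by directed unions.
\end{abstract}

\maketitle

\section{Introduction}

By Gromov's vanishing theorem~\cite{Gro}, an amenable open cover of multiplicity at most~$n$ forces the comparison map from bounded to singular cohomology to be zero in degree~$n$. For an oriented closed $n$-manifold, this says that the simplicial volume vanishes. Building on work of L\"oh and Sauer~\cite{LS}, Li, L\"oh, and Moraschini~\cite[Theorem~1.1]{LLM} extended the theorem to pairs of spaces and to boundedly acyclic groups. They need two hypotheses that are automatic in the amenable case:
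\begin{itemize}
\item \emph{Closure:} All finite intersections of conjugates of the subgroups carried by the members of the cover are boundedly acyclic.
\item \emph{Uniformity:} In each degree, one constant controls the norms of primitives in all of these groups.
\end{itemize}
We show that uniformity can be deleted, although it is not automatic. Closure can be weakened considerably, but it cannot be deleted.

\subsection{Vanishing without uniformity}

Let $(X,A)$ be a CW-pair with $X$ connected, let $G=\pi_1(X)$, and let $\calU$ be a cover of~$X$ by path-connected open sets. The components of the preimages of its members form the \emph{lifted cover}~$\widetilde\calU$ of the universal covering~$\widetilde X$. The group~$G$ acts on the nerve~$N(\widetilde\calU)$. The stabiliser~$G_\sigma$ of a $p$-simplex $\sigma=\{V_0,\dots,V_p\}$ is an intersection of $p+1$ conjugates of groups $\im(\pi_1(U)\to G)$ with $U\in\calU$. We call~$\sigma$ \emph{interior} if $V_0\cap\dots\cap V_p$ misses the preimage of~$A$. The remaining terminology is recalled in Section~\ref{subsec:conv}.

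\begin{thm}[Section~\ref{subsec:relcovers}]\label{thm:A}
Let $(X,A)$ be a CW-pair with $X$ connected such that the kernel of $\pi_1(A,x)\to\pi_1(X,x)$ is boundedly acyclic for all $x\in A$. Let $\calU$ be a relative cover of~$(X,A)$ and let $n\in\N$. For each $p\in\{0,\dots,n-2\}$, assume that
\begin{equation}\tag{$*_p$}
H^{n-p}_b(G_\sigma)=0\quad\text{for every interior $p$-simplex $\sigma$ of $N(\widetilde\calU)$.}
\end{equation}
Then $\comp^n\colon H^n_b(X,A)\to H^n(X,A)$ has the following properties.
\begin{enumerate}
\item It is zero if $n\ge\mult(\calU)$, or if $\calU$ is weakly convex and $n\ge\mult_A(\calU)$.
\item If $\calU$ is convex, it factors through $H^n(\nu)$, where $\nu\colon(X,A)\to(|N(\calU)|,|N_A(\calU)|)$ is a nerve map.
\end{enumerate}
\end{thm}

In particular, \cite[Theorem~1.1]{LLM} holds under the closure hypothesis alone, for any number of components of~$A$, and with boundedly acyclic kernels in place of $\pi_1$-injectivity. Capovilla~\cite[Theorems~1 and~2]{Cap} proved these conclusions for amenable covers of triangulable pairs with amenable kernels and left the boundedly acyclic case open~\cite[Remark~1.2]{Cap}. Theorem~\ref{thm:A} settles that case. We deduce it from a result on arbitrary open covers (Theorem~\ref{thm:general}).

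The method is due to Ivanov~\cite{Iva} and Raptis~\cite{Rap}. They obtain vanishing theorems from the fundamental groups of intersections of \emph{subspaces}, and Raptis also treats pairs and general homotopy colimits. We apply their method to stabilisers in equivariant nerve pairs. For $A=\emptyset$ and boundedly acyclic stabilisers, the result could also be extracted from Raptis's framework. Boundedly acyclic covers are studied further in the recent preprint~\cite{CCM}, which works with uniformly boundedly acyclic actions; we have seen only part of it and use none of its results.

\subsection{The conditions on intersections}

One would like a vanishing theorem that, like Gromov's, has hypotheses only on the members of the cover. This fails, and in fact each condition in Theorem~\ref{thm:A} is needed.

\begin{thm}[Section~\ref{subsec:mfds}]\label{thm:B}
Let $n\ge4$.
\begin{enumerate}
\item There is an oriented closed connected $n$-manifold~$M$ with $\|M\|>0$ that is the union of two connected $\pi_1$-injective open sets with boundedly acyclic fundamental groups.
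\item For each $p\in\{0,\dots,n-2\}$, there is an oriented closed connected $n$-manifold~$M$ with $\|M\|>0$ and a finite cover~$\calU$ by connected open sets such that $\mult(\calU)\le p+1$ and all simplices of~$N(\widetilde\calU)$ of dimension less than~$p$ have boundedly acyclic stabilisers.
\end{enumerate}
\end{thm}

The cover in~(ii) satisfies $(*_j)$ for every $j\ne p$, but $\comp^n\ne0$. The same construction shows that the glueing theorem~\cite[Theorem~1.3]{LLM} needs a hypothesis on intersections (Corollary~\ref{cor:glue}). We do not decide whether it needs uniformity.

\subsection{Uniformity is not automatic}

Li, L\"oh, and Moraschini leave open whether every collection of boundedly acyclic groups is uniformly boundedly acyclic~\cite[Section~A.3]{LLM}. A positive answer would imply that directed unions preserve bounded acyclicity, a problem raised by Fournier-Facio, L\"oh, and Moraschini~\cite[Section~4.4]{FFLM}; see also~\cite[Section~2.4]{CFLM}. Both answers are negative.

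\begin{thm}[Section~\ref{subsec:lower}]\label{thm:C}
There are countable boundedly acyclic groups $(G_k)_{k\ge2}$ and constants $c_n>0$ such that, for all $n\ge3$ and $k\ge2$, every $\UBC^n$-constant of~$G_k$ is at least~$c_nk$.

The group $\bigoplus_{k\ge2}G_k$ is an ascending union of boundedly acyclic groups, and its bounded cohomology is non-zero in every degree~$n\ge3$.
\end{thm}

The range of degrees is optimal, because uniformity is automatic in degree~$2$~\cite[Proposition~4.15]{FFLM}. The same groups show that the proof in~\cite{LLM} breaks down without uniformity (Remark~\ref{rem:adm}).

\subsection{Conventions}\label{subsec:conv}

Coefficients are real unless stated otherwise. A group~$G$ is \emph{boundedly acyclic} if $H^n_b(G)=0$ for all $n\ge1$. Group cochains are homogeneous, and $|\cdot|$ denotes the supremum norm on cochains and the $\ell^1$-norm on chains. A number~$K$ is a \emph{$\UBC^n$-constant} of~$G$ if each $b\in\delta C^{n-1}_b(G)$ has a primitive of norm at most~$K|b|$. A collection of boundedly acyclic groups is \emph{uniformly boundedly acyclic} if it has a common $\UBC^n$-constant for each~$n$.

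Following~\cite{LLM}, a cover~$\calU$ by path-connected open sets is a \emph{relative cover} of~$(X,A)$ if, for each $U\in\calU$ meeting~$A$, the set $U\cap A$ is path-connected and $\pi_1(U\cap A)$ and $\pi_1(U)$ have the same image in~$\pi_1(X)$. It is \emph{convex} if all non-empty finite intersections of members are path-connected. It is \emph{weakly convex} if, whenever such an intersection meets~$A$, so does each of its components. We write $\mult(\calU)$ for the supremum of the numbers of distinct members with non-empty intersection, and $\mult_A(\calU)$ for the same supremum over non-empty intersections that miss~$A$. The subcomplex $N_A(\calU)\subset N(\calU)$ records the intersections that meet~$A$.

We use the following standard facts~\cite{Gro,Fri,FM}. The group $H^1_b$ always vanishes. The classifying map of a connected CW-complex induces an isomorphism in bounded cohomology and preserves the $\ell^1$-seminorm on homology. A homology class has positive seminorm if and only if some bounded class is non-zero on it. Bounded classes of groups have alternating representatives. We also use that an epimorphism with boundedly acyclic kernel induces an isomorphism in bounded cohomology~\cite{MR}.

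\tableofcontents

\section{A relative vanishing theorem}

We factor the comparison map through a double complex whose columns are unrestricted products over orbits of simplices. Primitives can then be chosen one orbit at a time, with no bound on their norms.

\subsection{Nerves and local bounded cohomology}

\begin{setup}\label{setup:cover}
Let $(X,A)$ be a CW-pair with $X$ connected and $G=\pi_1(X)$. Let $\calU$ be a totally ordered cover of~$X$ by path-connected open sets. For each component~$A_i$ of~$A$, fix a connected regular covering $\widehat A_i\to A_i$ with deck group~$H_i$, together with a lift $\widehat A_i\to\widetilde X$ of the inclusion. This lift is equivariant along a homomorphism $H_i\to G$.
\end{setup}

Let $(Z,\widehat Z,\Gamma)$ stand for $(X,\widetilde X,G)$ or for one of the $(A_i,\widehat A_i,H_i)$. We define a semi-simplicial $\Gamma$-set~$N(\widehat Z)$. Its $p$-simplices are the tuples $((U_0,V_0),\dots,(U_p,V_p))$ in which $U_0<\dots<U_p$ are members of~$\calU$, each $V_j$ is a component of the preimage of $U_j\cap Z$ in~$\widehat Z$, and $\bigcap_jV_j\neq\emptyset$. Thus $N(\widetilde X)$ is the nerve~$N(\widetilde\calU)$. The lifts induce a map
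\[
\sN_A:=\coprod_i H_i\backslash N(\widehat A_i)\longrightarrow \sN:=G\backslash N(\widetilde X).
\]
For the orbit $s=\Gamma\sigma$ of a simplex, put $Z_s:=\Gamma\backslash(s\times\widehat Z)\cong\Gamma_\sigma\backslash\widehat Z$. If a simplex~$t$ of~$\sN_A$ maps to~$s$, we obtain a map $A_t\to X_s$.

\begin{defn}[Local bounded cohomology]
For a simplex~$s$ of~$\sN$, let $H^*_b(s)$ be the cohomology of the mapping fibre (the shifted mapping cone) of $C^*_b(X_s)\to\prod_{t\mapsto s}C^*_b(A_t)$.
\end{defn}

Since $\pi_1(X_s)\cong G_\sigma$, there is an exact sequence
\begin{equation}\label{eq:les}
\dots\to\prod_{t\mapsto s}H^{q-1}_b(A_t)\to H^q_b(s)\to H^q_b(G_\sigma)\to\prod_{t\mapsto s}H^q_b(A_t)\to\cdots.
\end{equation}

Given complexes $K^*(Z)$ with restriction maps, we write $K^*_\rel$ for the mapping fibre of $K^*(X)\to\prod_iK^*(A_i)$. For singular cochains, this computes $H^*(X,A)$. For the simplicial cochains $C^*(\Gamma\backslash N(\widehat Z))$, we denote its cohomology by $H^*(\sN,\sN_A)$.

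Consider the \v Cech double complex
\[
\check C^{p,q}(Z):=\prod_{U_0<\dots<U_p}C^q(U_0\cap\dots\cap U_p\cap Z).
\]
By the theorem on small simplices, $\res\colon C^*(Z)\to\Tot\check C(Z)$ is a quasi-isomorphism. If $c$ is a singular simplex in $U_0\cap\dots\cap U_p\cap Z$ and $\hat c$ is a lift to~$\widehat Z$, then the components containing~$\hat c$ form a $p$-simplex~$\sigma(\hat c)$ of~$N(\widehat Z)$. We get a cochain map
\[
\ell\colon C^p(\Gamma\backslash N(\widehat Z))\to\check C^{p,0}(Z),\qquad
(\ell\varphi)_{U_0,\dots,U_p}(x):=\varphi(\Gamma\sigma(\hat x)),
\]
and hence the \emph{Leray map} $\lambda:=\res^{-1}\circ\,\ell\colon H^*(\sN,\sN_A)\to H^*(X,A)$.

\subsection{Arbitrary open covers}

\begin{thm}[Relative vanishing theorem]\label{thm:general}
In the situation of Setup~\ref{setup:cover}, let $n\in\N$. Suppose that $H^{n-p}_b(s)=0$ for all $p\le n-2$ and all $p$-simplices~$s$ of~$\sN$. Then the image of $\comp^n\colon H^n_b(X,A)\to H^n(X,A)$ lies in $\lambda(H^n(\sN,\sN_A))$.
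\end{thm}

\begin{proof}
Let $D^{p,q}(Z)$ be the space of $\Gamma$-invariant real functions $\varphi(\sigma,c)$ of a $p$-simplex~$\sigma$ of~$N(\widehat Z)$ and a singular $q$-simplex~$c$ of~$\widehat Z$ that are bounded in~$c$ for each fixed~$\sigma$. The two coboundary operators make this a double complex with columns
\[
D^{p,*}(Z)=\prod_{s}C^*_b(Z_s),
\]
where $s$ runs through the orbits of $p$-simplices. Let
\[
a\colon C^*_b(Z)\to D^{0,*}(Z),\qquad b\colon C^*(\Gamma\backslash N(\widehat Z))\to D^{*,0}(Z)
\]
be the inclusions of the functions that are independent of~$\sigma$ and of~$c$, respectively. Both are cochain maps into the total complex. The formula
\[
(\kappa\varphi)_{U_0,\dots,U_p}(c):=\varphi(\sigma(\hat c),\hat c)
\]
is independent of the lift~$\hat c$ and defines a map of double complexes $\kappa\colon D(Z)\to\check C(Z)$. We have $\kappa a=\res\circ\comp$ and $\kappa b=\ell$, and all these maps commute with restriction from~$X$ to~$A_i$. Moreover, $C^*_b(X,A)$ includes into $(C^*_b)_\rel$ compatibly with the comparison map. So it suffices to show that
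\[
b\colon H^n(\sN,\sN_A)\to H^n(\Tot D_\rel)
\]
is surjective.

The map~$b$ is injective on cochains. The $p$-th column of its cokernel is the product, over the $p$-simplices~$s$ of~$\sN$, of the mapping fibres of
\[
C^*_b(X_s)/\R\longrightarrow\prod_{t\mapsto s}C^*_b(A_t)/\R,
\]
where $\R$ denotes the constants in degree~$0$. The spaces $X_s$ and~$A_t$ are connected and have trivial~$H^1_b$. Hence such a mapping fibre has no cohomology in degrees $q\le1$. In degrees $q\ge2$, its cohomology is $H^q_b(s)$. Therefore, for every~$p$, the $p$-th column of the cokernel has no cohomology in degree~$n-p$. As this is a first-quadrant double complex, its total cohomology vanishes in degree~$n$, and the claim follows.
\end{proof}

For amenable covers of manifolds, the next consequence is~\cite[Theorem~3.13]{LMR}. It needs neither a relative cover nor a condition on kernels.

\begin{cor}
In Setup~\ref{setup:cover}, let each $\widehat A_i$ be the universal covering. Suppose that $\mult(\calU)\le n$, that no point of~$A$ lies in $n$ members of~$\calU$, and that all simplices of dimension at most~$n-2$ in $N(\widetilde X)$ and in the $N(\widehat A_i)$ have boundedly acyclic stabilisers. Then $\comp^n=0$ on $H^n_b(X,A)$.
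\end{cor}

\begin{proof}
Theorem~\ref{thm:general} applies by~\eqref{eq:les}. Since $\dim\sN<n$ and $\dim\sN_A<n-1$, we have $H^n(\sN,\sN_A)=0$.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm:general} is unchanged if a simplex also records a component of $\bigcap_jV_j$. The stabilisers then become images of fundamental groups of components of intersections, which is Ivanov's setting~\cite{Iva}. Thus one argument covers both notions compared in~\cite[Remark~6.4]{LLM}.
\end{rem}

\subsection{Relative covers}\label{subsec:relcovers}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\widetilde A\subset\widetilde X$ be the preimage of~$A$. We take for~$\widehat A_i$ a component of~$\widetilde A$ over~$A_i$. Then $H_i\le G$ is its stabiliser, and $\pi_1(\widehat A_i)$ is boundedly acyclic by hypothesis.

Let $V\in\widetilde\calU$ lie over~$U$ and meet~$\widetilde A$. As $U\cap A$ is path-connected, $G_V$ permutes the components of $V\cap\widetilde A$ transitively. The stabiliser of a component is the image of $\pi_1(U\cap A)$, which is all of~$G_V$. So $V\cap\widetilde A$ is connected.

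Consequently, the intersection belonging to a non-interior simplex meets exactly one component of~$\widetilde A$, and the simplex has a translate~$\sigma$ that comes from a unique simplex of some~$N(\widehat A_i)$. If $g\sigma$ comes from~$N(\widehat A_j)$, then $g\widehat A_i=\widehat A_j$, whence $i=j$ and $g\in H_i$. It follows that $G_\sigma\le H_i$, and that $\sN_A$ embeds in~$\sN$ as the set of orbits of non-interior simplices.

For such an orbit~$s$, the single map $A_t\to X_s$ is $G_\sigma\backslash\widehat A_i\to G_\sigma\backslash\widetilde X$. It is surjective on fundamental groups with kernel $\pi_1(\widehat A_i)$, so $H^*_b(s)=0$ by~\eqref{eq:les}. For the orbit~$s$ of an interior simplex~$\sigma$, we have $H^*_b(s)\cong H^*_b(G_\sigma)$. Hence Theorem~\ref{thm:general} applies.

(i) It suffices to show that there is no interior $n$-simplex, for then $H^n(\sN,\sN_A)=0$. This is clear if $n\ge\mult(\calU)$. In the other case, let $\tilde x\in V_0\cap\dots\cap V_n$, with the~$V_j$ lying over distinct members~$U_j$. Since $n+1>\mult_A(\calU)$, the set $\bigcap_jU_j$ meets~$A$. By weak convexity, it contains a path from the image of~$\tilde x$ to~$A$. The lift of this path shows that $\bigcap_jV_j$ meets~$\widetilde A$.

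(ii) By convexity, each simplex of~$N(\calU)$ has exactly one orbit of lifts. Path lifting, as in~(i), then gives $(\sN,\sN_A)=(N(\calU),N_A(\calU))$, and $\ell$ is the inclusion of the constant functions. The preimage under~$\nu$ of the open star of a vertex~$U$ lies in~$U$. The maps $\res$ and~$\ell$ commute with passage to this refinement of~$\calU$ and with pull-back along~$\nu$. Hence $\lambda$ is the composition of the Leray map of the open star cover with~$H^n(\nu)$. Thus $\im\comp^n\subset\im H^n(\nu)$, which for vector spaces gives the factorisation.
\end{proof}

\section{Extending cochains along trees}

Both families of examples rely on the barycentre construction of Bucher, Burger, Frigerio, Iozzi, Pagliantini, and Pozzetti~\cite{BBFIPP}. We need a version with an error term.

Let a group~$S$ act on a tree~$T$, and let $v_0$ be a vertex with stabiliser~$K$. We say that $x,y\in S$ are \emph{separated} at a vertex~$v$ if $v$ lies on the geodesic from~$xv_0$ to~$yv_0$. Otherwise, $xv_0$ and~$yv_0$ lie in the same component of $T\setminus\{v\}$, so not being separated at~$v$ is a transitive relation. A \emph{barycentre} of a tuple in~$S$ is a vertex at which its entries are pairwise separated. A tuple with at least three entries has at most one barycentre.

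\begin{lem}[Barycentric extension]\label{lem:tree}
Let $q\ge2$ and $\eta\ge0$. Let $f\colon S^{q+1}\to\R$ be bounded, alternating, and $K$-invariant. Suppose that
\[
|f(x,x_1,\dots,x_q)-f(x',x_1,\dots,x_q)|\le\eta
\]
whenever $x$ and~$x'$ are not separated at~$v_0$. Put $\hat f(\mathbf x):=f(g^{-1}\mathbf x)$ if the tuple~$\mathbf x$ has barycentre~$gv_0$, and $\hat f(\mathbf x):=0$ if it has no barycentre in~$Sv_0$. Then $\hat f\in C^q_b(S)$ is alternating, agrees with~$f$ on~$K^{q+1}$, and satisfies
\[
|\hat f|\le|f|,\qquad|\delta\hat f|\le\max\bigl\{|\delta f|,\tfrac{q+2}{2}\,\eta\bigr\}.
\]
\end{lem}

\begin{proof}
Only the last estimate needs proof. Let $\mathbf x\in S^{q+2}$. If $\mathbf x$ has a barycentre, then it is the barycentre of every face~$d_i\mathbf x$, and $\delta\hat f(\mathbf x)$ is zero or a value of~$\delta f$.

Suppose that $\mathbf x$ has no barycentre, but that a face~$d_i\mathbf x$ has a barycentre~$v$. Then $x_i$ fails to be separated at~$v$ from exactly one other entry~$x_j$. So $d_i\mathbf x$ and~$d_j\mathbf x$ are precisely the faces with barycentre~$v$. If $v\notin Sv_0$, they contribute nothing. Otherwise, we may assume that $v=v_0$. By alternation, their joint contribution to $\delta\hat f(\mathbf x)$ is $\pm(f(x_i,\mathbf y)-f(x_j,\mathbf y))$, where $\mathbf y$ consists of the remaining entries. There are at most $(q+2)/2$ such pairs of faces.
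\end{proof}

The estimate involves a maximum, not a sum. This lets us iterate the lemma infinitely often without accumulating errors.

\section{Bounded acyclicity is not uniform}

We construct groups in which each cycle splits into $k$ pieces that are then killed one at a time. A suitable cochain gives each piece weight~$1/k$, and this forces fillings to have size of order~$k$.

\subsection{The groups}

Fix $k\ge2$. For a group~$\Gamma$, let $\iota_j\colon\Gamma\to\Gamma^k$, $j\in\Z/k$, be the inclusions of the factors, and form the multiple HNN extension
\[
S_k(\Gamma):=\bigl\langle\Gamma^k,\ (t_j)_{j\in\Z/k}\bigm| t_j\,\iota_j(\gamma)\,t_j^{-1}=\iota_j(\gamma)\,\iota_{j+1}(\gamma)\text{ for all }j\text{ and }\gamma\in\Gamma\bigr\rangle.
\]
Relations of this type are familiar from mitotic and binate groups~\cite{BDH,FFLM}. We embed~$\Gamma$ in~$S_k(\Gamma)$ \emph{diagonally}, by the pointwise product $\iota_1\cdots\iota_k$.

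Let $\Gamma_0$ be the direct sum of fundamental groups of oriented closed hyperbolic manifolds, one of each dimension~$q\ge2$. We define
\[
\Gamma_{s+1}:=S_k(\Gamma_s),\qquad G_k:=\bigcup_{s\in\N}\Gamma_s.
\]

\subsection{Bounded acyclicity}

The following norm-controlled K\"unneth argument goes back to Matsumoto and Morita~\cite{MM}; see also~\cite{Loe,FFLM}.

\begin{prop}\label{prop:acyclic}
The group~$G_k$ is boundedly acyclic.
\end{prop}

\begin{proof}
We work with the normalised bar complex $C_*=C_*(G_k)$, whose bounded dual computes $H^*_b(G_k)$. Put $h_0:=0$. We construct bounded linear maps $h_n\colon C_n\to C_{n+1}$ with $\partial h_n+h_{n-1}\partial=\id$ for $n\ge1$; their duals then prove the proposition.

Suppose that $h_0,\dots,h_{n-1}$ are given. It suffices to show that every $n$-cycle~$z$ bounds a chain of norm $O(|z|)$, where the implied constants depend only on $n$ and~$k$. Indeed, we can then define~$h_n$ on each basis element~$\sigma$ by filling the cycle $\sigma-h_{n-1}\partial\sigma$.

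The Alexander--Whitney map~$\mathrm{AW}$, the shuffle map~$\nabla$, and a natural homotopy $\nabla\circ\mathrm{AW}\simeq\id$ are given by universal finite formulas. So they are bounded in each degree. Let $\Delta,j_1,j_2\colon G_k\to G_k\times G_k$ be the diagonal and the two inclusions. Then
\[
\mathrm{AW}(\Delta_*z)=z\otimes1+1\otimes z+y,
\]
where $y$ is a cycle in $\bigoplus_{0<i<n}C_i\otimes C_{n-i}$ of norm $O(|z|)$. The identities for $h_1,\dots,h_{n-1}$ give $y=\partial(h\otimes\id)y$. Applying~$\nabla$, we find $u\in C_{n+1}(G_k\times G_k)$ with
\[
\partial u=\Delta_*z-(j_1)_*z-(j_2)_*z,\qquad|u|=O(|z|).
\]

Choose $s$ such that $z$ is supported in~$\Gamma_s$ and $u$ in $\Gamma_s\times\Gamma_s$. Write $x\sim x'$ if $x-x'$ bounds a chain of norm~$O(|z|)$. If $\varphi,\psi\colon\Gamma_s\to G_k$ have commuting images, then pushing~$u$ forward along $(\gamma,\gamma')\mapsto\varphi(\gamma)\psi(\gamma')$ shows that $(\varphi\psi)_*z\sim\varphi_*z+\psi_*z$. Conjugate homomorphisms are chain homotopic by a map of norm at most~$n+1$ in degree~$n$. For the maps $\iota_j\colon\Gamma_s\to\Gamma_{s+1}$, we therefore have
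\[
(\iota_j)_*z\sim(\iota_j\iota_{j+1})_*z\sim(\iota_j)_*z+(\iota_{j+1})_*z.
\]
Hence $(\iota_j)_*z\sim0$ for all~$j$, and $z=(\iota_1\cdots\iota_k)_*z\sim\sum_j(\iota_j)_*z\sim0$.
\end{proof}

\subsection{Lower bounds for primitives}\label{subsec:lower}

\begin{lem}\label{lem:extend}
Let $q\ge2$. Every alternating $f\in C^q_b(\Gamma)$ with $|f|\le1$ and $|\delta f|\le2(q+2)/k$ extends to an alternating cochain on~$S_k(\Gamma)$ with the same two bounds.
\end{lem}

\begin{proof}
Let $S=S_k(\Gamma)$ act on its Bass--Serre tree, and let $v_0$ be the vertex with stabiliser $K=\Gamma^k$. The $K$-orbits of edges at~$v_0$ have a set~$\mathcal E$ of representatives with stabilisers $\iota_j(\Gamma)$ and $(\iota_j\iota_{j+1})(\Gamma)$, $j\in\Z/k$.

Since $K$ acts freely on~$S$, we can choose a $K$-equivariant retraction $r\colon S\to K$ such that, for $x\notin K$, the geodesic from~$v_0$ to~$xv_0$ begins with an edge in $r(x)\mathcal E$. If $x,x'$ are not separated at~$v_0$, then $r(x)^{-1}r(x')$ fixes an edge in~$\mathcal E$. So $r(x)$ and $r(x')$ differ in at most two coordinates. Therefore
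\[
f'(x_0,\dots,x_q):=\frac1k\sum_{j\in\Z/k}f\bigl(r(x_0)_j,\dots,r(x_q)_j\bigr)
\]
satisfies the hypotheses of Lemma~\ref{lem:tree} with $\eta=4/k$. Moreover, $|f'|\le1$, $|\delta f'|\le|\delta f|$, and $f'$ restricts to~$f$ on the diagonal. Its barycentric extension is the required cochain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $n=q+1\ge3$. Hyperbolic manifolds have positive simplicial volume~\cite{Gro}. So there are an alternating cocycle $f\in C^q_b(\Gamma_0)$ with $|f|\le1$ and a $q$-cycle~$z$ of~$\Gamma_0$ with $f(z)>0$. Both are independent of~$k$. Iterating Lemma~\ref{lem:extend}, we extend~$f$ to $f_k\in C^q_b(G_k)$ with $|\delta f_k|\le2(q+2)/k$.

Let $f'$ be any bounded primitive of~$\delta f_k$. By Proposition~\ref{prop:acyclic}, the bounded cocycle $f_k-f'$ is a coboundary. Hence $f'(z)=f(z)$, and
\begin{equation}\label{eq:prim}
|f'|\ge f(z)/|z|.
\end{equation}
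Every $\UBC^n$-constant of~$G_k$ is thus at least~$c_nk$, where $c_n:=f(z)/(2(q+2)|z|)$.

The finite products $G_2\times\dots\times G_m$ are boundedly acyclic~\cite{MR}, and their union is $G:=\bigoplus_kG_k$. If $H^n_b(G)=0$, then the bounded $n$-coboundaries form a closed subspace, and the open mapping theorem provides a $\UBC^n$-constant of~$G$. This constant would serve for every retract~$G_k$, which is impossible.
\end{proof}

\begin{rem}[Failure of admissibility]\label{rem:adm}
The key step in~\cite{LLM} is that $H^*_{G,b}(E_\calF G)\to H^*_b(G)$ is bijective for every uniformly boundedly acyclic intersection-closed family~$\calF$ containing the trivial group. Without uniformity, even surjectivity fails.

Let $G$ be the free product of the~$G_k$, with retractions $\rho_k\colon G\to G_k$, and let $\calF$ consist of the conjugates of the factors and the trivial group. A cocycle whose class comes from $H^3_{G,b}(E_\calF G)$ has primitives of uniformly bounded norm on all $H\in\calF$, because $EH\to E_\calF G$ is $H$-homotopic to a constant map. For $q=2$, however, the series
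\[
\sum_{m\ge2}m^2\,\rho_{m^4}^*(\delta f_{m^4})
\]
converges to a bounded cocycle. By~\eqref{eq:prim}, its bounded primitives on~$G_{m^4}$ have norm at least $m^2f(z)/|z|$.
\end{rem}

\section{Necessity of the conditions on intersections}

We suspend a bounded class of a group~$C$ to a bounded class of a graph of boundedly acyclic groups with edge groups~$C$. We then realise this operation by manifolds and iterate it.

\subsection{Two sources of boundedly acyclic groups}

For a group~$H$, the \emph{labelled Thompson group} $\LV(H)$ is the semidirect product of the group of locally constant maps from the Cantor set to~$H$ with Thompson's group~$V$. It contains~$H$ as the constant maps. By a theorem of Wu, Wu, Zhao, and Zhou~\cite[Theorem~0.1]{WWZZ}, $\LV(H)$ is boundedly acyclic, and it is finitely generated or finitely presented whenever~$H$ is. For $H,H'\le C$ and $\gamma\in C$, the definition gives the following identities in~$\LV(C)$:
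\begin{equation}\label{eq:V}
\LV(H)\cap\LV(H')=\LV(H\cap H'),\quad\gamma\LV(H)\gamma^{-1}=\LV(\gamma H\gamma^{-1}),\quad\LV(H)\cap C=H.
\end{equation}

The second source is a variant of Monod's lamplighters~\cite{Mon}. Let Thompson's group~$F$ act on $D:=\Z[\frac12]\cap(0,1)$.

\begin{lem}\label{lem:wreath}
If $E$ is finitely presented, then $W:=(\bigoplus_DE)\rtimes F$ is finitely presented and boundedly acyclic.
\end{lem}

\begin{proof}
The group~$F$ is finitely presented, has finitely generated stabilisers on~$D$, and has three orbits on~$D^2$. By Cornulier's criterion~\cite{Cor}, this makes~$W$ finitely presented.

Let $W'\le W$ consist of the elements whose $F$-component is the identity near $0$ and~$1$. A finitely generated subgroup $H\le W'$ is supported in a compact interval $I\subset(0,1)$. Choose $g\in F\cap W'$ with $g(\min I)>\max I$. Then $H$ commutes with $g^jHg^{-j}$ for all $j\ge1$. A group in which every finitely generated subgroup admits such an element is boundedly acyclic~\cite[Theorem~1.3]{CFLM}. Finally, $W'$ is normal with $W/W'\cong\Z^2$, so $H^*_b(W)$ injects into~$H^*_b(W')$.
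\end{proof}

\subsection{Suspending bounded classes}

\begin{setup}\label{setup:susp}
Let $C$ be a finitely presented group.
\begin{itemize}
\item Embed~$C$ in a finitely presented integrally acyclic group~$L$; this is possible by~\cite[Theorem~E]{BDM}. Put $E:=C\times L$.
\item Define $i_1,i_2\colon C\to E$ by $i_1(\gamma)=(\gamma,1)$ and $i_2(\gamma)=(\gamma,\gamma)$, with images $C_1$ and~$C_2$.
\item Let $W$ be as in Lemma~\ref{lem:wreath}, and identify~$E$ with its copy at a point $d_0\in D$. Put $B:=\LV(C)$.
\item Identify $C\le B$ with $C_1\le W$, and let
\[
G:=\bigl\langle B*_CW,\ t\bigm|t\gamma t^{-1}=i_2(\gamma)\text{ for all }\gamma\in C\bigr\rangle.
\]
\end{itemize}
\end{setup}

The finitely presented group~$G$ is the fundamental group of a graph of groups with two vertices $B,W$ and two edges joining them, both with group~$C$. Its Mayer--Vietoris sequence contains
\[
H_{q+1}(B)\oplus H_{q+1}(W)\to H_{q+1}(G)\xrightarrow{\partial_{\mathrm{MV}}}H_q(C)\oplus H_q(C).
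\]
Let $v_0$ be the vertex of the Bass--Serre tree with stabiliser~$W$. The edges at~$v_0$ form the $W$-set $W/C_1\sqcup W/C_2$. The geodesic from~$v_0$ to~$t^{-1}v_0$ begins with the edge $e_1:=C_1$, and the geodesic to~$tv_0$ begins with $e_2:=C_2$. Put $P:=W\sqcup W/C_1\sqcup W/C_2$.

\begin{lem}\label{lem:cocycle}
Let $\alpha\in C^q_b(C)$ be an alternating cocycle. There is a bounded alternating $W$-invariant cocycle $c\colon P^{q+2}\to\R$ that vanishes on all tuples with no entry in~$W/C_1$ and satisfies
\[
c(e_1,\gamma_0,\dots,\gamma_q)=\alpha(\gamma_0,\dots,\gamma_q)\quad\text{for all }\gamma_0,\dots,\gamma_q\in C_1.
\]
\end{lem}

\begin{proof}
Let $W_0\le W$ be the stabiliser of~$d_0$. It has $C_1$ as a direct factor; let $\rho\colon W_0\to E\to C$ be the projection. Put $P_0:=W_0/C_1$ and $Q_0:=P\setminus P_0$.

Every point of~$P_0$ has stabiliser~$C_1$. The stabiliser of a point of~$Q_0$ is trivial, or lies in the copy of~$E$ at a point other than~$d_0$, or is an $E$-conjugate of~$C_2$. In each case it meets~$C_1$ trivially. So $W_0$ acts freely on $P_0\times Q_0$, and there is a $\rho$-equivariant map $r\colon P_0\times Q_0\to C$ with $r(e_1,1)=1$.

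Let $\alt$ be the chain map that takes the signed average of a tuple over all permutations, and let $\nabla$ be the shuffle map. For $\mathbf p\in P_0^{a+1}$ and $\mathbf x\in Q_0^{b+1}$ with $a,b\ge0$ and $a+b=q$, put
\[
\omega(\mathbf p\otimes\mathbf x):=\alpha\bigl(r_*\nabla(\alt\mathbf p\otimes\alt\mathbf x)\bigr),\qquad
c_0(\mathbf p,\mathbf x):=(-1)^a\,\omega(\mathbf p\otimes\mathbf x).
\]
Extend~$c_0$ by alternation, and by zero on tuples contained in~$P_0$ or in~$Q_0$. Then $c_0$ is bounded and $W_0$-invariant. For $a+b=q+1$, we have
\[
\delta c_0(\mathbf p,\mathbf x)=(-1)^{a-1}\,\omega\bigl(\partial\mathbf p\otimes\mathbf x+(-1)^a\,\mathbf p\otimes\partial\mathbf x\bigr)=0,
\]
where $\partial$ is zero in degree~$0$. So $c_0$ is a cocycle.

Finally, put $c:=\sum_{g\in W/W_0}g\cdot c_0$. The sets~$gP_0$ are pairwise disjoint, and $g\cdot c_0$ vanishes on tuples that miss~$gP_0$. Hence at most $q+2$ summands are non-zero on any tuple, and $c$ is bounded. The stated formula holds because $r(e_1,\gamma)=\gamma$ for $\gamma\in C_1$.
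\end{proof}

\begin{prop}[Suspension]\label{prop:susp}
In Setup~\ref{setup:susp}, let $q\ge2$ and let $z\in H_q(C)$ have positive seminorm. Then every $w\in H_{q+1}(G)$ with $\partial_{\mathrm{MV}}w=\pm(z,-z)$ has positive seminorm.
\end{prop}

\begin{proof}
Represent~$z$ by a cycle, again denoted by~$z$. Choose an alternating bounded cocycle~$\alpha$ with $\alpha(z)\ne0$, and let $c$ be as in Lemma~\ref{lem:cocycle}. Define $\pi\colon G\to P$ to be the identity on~$W$ and to send $x\notin W$ to the first edge of the geodesic from~$v_0$ to~$xv_0$. Lemma~\ref{lem:tree} applies to~$\pi^*c$ with $\eta=0$. It yields a cocycle $\beta\in C^{q+1}_b(G)$ that vanishes on~$W^{q+2}$.

Since $L$ is acyclic, the projection $E\to C$ is a homology isomorphism. So there is a chain~$u$ of~$E$ with $\partial u=(i_2)_*z-(i_1)_*z$. The prism
\[
\Pi(\gamma_0,\dots,\gamma_q):=\sum_{i=0}^q(-1)^i(\gamma_0,\dots,\gamma_i,\gamma_it^{-1},\dots,\gamma_qt^{-1})
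\]
satisfies $\partial\Pi z=(i_2)_*z-(i_1)_*z$ in the $G$-coinvariant chain complex. In the graph of classifying spaces, $\Pi z$ is the cylinder over~$z$ that passes from~$W$ to~$B$ through the first edge and returns through the second. Hence $w_0:=\Pi z-u$ is a cycle with $\partial_{\mathrm{MV}}[w_0]=\pm(z,-z)$.

We have $\beta(u)=0$. The entries~$\gamma_j$ of the prism sit at~$v_0$, and the entries~$\gamma_jt^{-1}$ sit at~$t^{-1}v_0$. For $0<i<q$, there are at least two entries at each of these vertices, so the $i$-th term has no barycentre. The term $i=0$ has barycentre~$t^{-1}v_0$, and $\beta$ takes on it the value $c(e_2,i_2(\gamma_0),\dots,i_2(\gamma_q))=0$. The term $i=q$ has barycentre~$v_0$ and contributes
\[
(-1)^q\,c(\gamma_0,\dots,\gamma_q,e_1)=-\alpha(\gamma_0,\dots,\gamma_q).
\]
Thus $\beta(w_0)=-\alpha(z)$.

The class~$w$ differs from $\pm[w_0]$ by classes from $B$ and~$W$. As these groups are boundedly acyclic, $\beta$ vanishes on such classes. So $\beta(w)\ne0$.
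\end{proof}

\subsection{Manifolds and covers}\label{subsec:mfds}

\begin{defn}
Let $j\in\N$. A \emph{$j$-model} consists of an oriented closed connected smooth manifold~$Y$, an epimorphism $\varphi\colon\pi_1(Y)\to C$ onto a finitely presented group, and a finite cover~$\calU$ of~$Y$ by connected open sets, with the following properties. Here $\widehat\calU$ is the lifted cover of the covering~$\widehat Y$ with deck group~$C$.
\begin{itemize}
\item The image of~$[Y]$ in~$H_*(C)$ has positive seminorm, and $\mult(\calU)\le j+1$.
\item Each member of~$\widehat\calU$ has a finitely generated stabiliser.
\item If $1\le l\le j$ and $l$ members of~$\widehat\calU$ have a common point, then the intersection of their stabilisers is boundedly acyclic.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:model}
A $j$-model of dimension $q\ge2$ gives rise to a $(j+1)$-model of dimension~$q+1$, whose epimorphism is an isomorphism if $q+1\ge4$.
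\end{prop}

\begin{proof}
Let $(Y,\varphi\colon\pi_1(Y)\to C,\calU)$ be a $j$-model, and apply Setup~\ref{setup:susp} to~$C$.

\emph{The manifold.} The projection $E\to C$ is an integral homology isomorphism, so it induces an isomorphism on the oriented bordism groups of the classifying spaces. Hence there is an oriented bordism~$M_W$ from~$Y$ to~$Y$ with a map to~$K(W,1)$ that induces $i_1\varphi$ and~$i_2\varphi$ on its ends. Let $M_B$ be the trivial bordism from~$Y$ to~$Y$, with the map to~$K(B,1)$ given by~$\varphi$.

After interior connected sums of components and with copies of $S^1\times S^q$, both bordisms are connected and their fundamental groups surject onto $W$ and~$B$. If $q+1\ge4$, we make these surjections bijective by surgery on finitely many interior circles. This is possible because $W$ and~$B$ are finitely presented.

Join corresponding ends by two \emph{necks} $Y\times[0,1]$, with $Y\times\{0\}$ attached to~$M_B$ and $Y\times\{1\}$ to~$M_W$. The result is an oriented closed manifold~$M$ with a map to the graph of classifying spaces for~$G$. By van Kampen's theorem, $\pi_1(M)\to G$ is surjective, and it is bijective if $q+1\ge4$. The image of~$[M]$ has Mayer--Vietoris boundary $\pm(z,-z)$, where $z$ is the image of~$[Y]$. By Proposition~\ref{prop:susp}, it has positive seminorm.

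\emph{The cover.} Let $O_B$ be the union of~$M_B$ with the parts $Y\times[0,\frac12)$ of both necks. Let $O_W$ be the union of~$M_W$ with the parts $Y\times(\frac12,1]$. These open sets are disjoint.

Let $\widehat M$ be the covering with deck group~$G$, and fix the lift of~$M_B$ with stabiliser~$B$. For each neck, fix an adjacent lift $\widehat Y\times[0,1]$ with stabiliser $C\le B$. The lift of~$M_W$ at its other end has stabiliser $W^*\in\{W,t^{-1}Wt\}$, and $B\cap W^*=C$.

For each neck and each $U\in\calU$, choose a point $x\in U$ and a lift $\hat x\in\widehat U\in\widehat\calU$. Write $C_{\widehat U}$ for the stabiliser of~$\widehat U$. Choose finitely many loops in~$M_B$, based at~$(x,0)$, that represent generators of $\LV(C_{\widehat U})\le B$ with respect to~$(\hat x,0)$. Let $O_U$ be the union of $U\times(\frac14,\frac34)$ with a thin open regular neighbourhood of these loops and of the arc $\{x\}\times[0,\frac13]$. We call this neighbourhood the \emph{tube} of~$O_U$. Since $\dim M\ge3$, we can make all tubes pairwise disjoint. We choose them inside~$O_B$, and so that $O_U$ meets the \emph{middle parts} $Y\times(\frac14,\frac34)$ of the necks exactly in $U\times(\frac14,\frac34)$.

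The sets $O_B$, $O_W$, and $O_U$ (for both necks) form a cover of~$M$ of multiplicity at most~$j+2$. The lift of~$O_U$ containing $\widehat U\times\{\frac12\}$ has stabiliser $\LV(C_{\widehat U})$. By~\eqref{eq:V}, the same formula holds for every $C$-translate of~$\widehat U$. In particular, all members of the lifted cover have finitely generated stabilisers.

\emph{The intersections.} Consider at most $j+1$ members of the lifted cover with a common point. If none of them lifts a set~$O_U$, there is only one, and its stabiliser is conjugate to $B$ or~$W$. Otherwise, we may assume that the common point lies over a middle part: If it does not, it lies in a single lifted tube, along which we can move it. After a translation, the point lies in one of the two fixed lifted necks.

The members are then the lifts belonging to some $\widehat U_1,\dots,\widehat U_l\in\widehat\calU$ with a common point, and at most one further set, with stabiliser $B$ or~$W^*$. Put $H:=\bigcap_iC_{\widehat U_i}$. If there is no further set, or if its stabiliser is~$B$, then by~\eqref{eq:V} the stabilisers intersect in the boundedly acyclic group~$\LV(H)$. In the remaining case, $l\le j$ and they intersect in
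\[
\LV(H)\cap W^*=\LV(H)\cap C=H.
\]
This group is boundedly acyclic because we started with a $j$-model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
An oriented closed connected hyperbolic $(n-p)$-manifold~$Y$, with $\varphi=\id$ and $\calU=\{Y\}$, is a $0$-model. Applying Proposition~\ref{prop:model} $p$ times proves~(ii). For~(i), take the manifold obtained for $p=1$ and enlarge $O_B$ and~$O_W$ slightly along the necks. Their fundamental groups are the vertex groups $B$ and~$W$ of $\pi_1(M)=G$.
\end{proof}

\subsection{Glueings}

Simplicial volume is additive under glueings along amenable $\pi_1$-injective boundaries~\cite{Gro,BBFIPP}. For boundedly acyclic boundaries, even positivity can be lost.

\begin{cor}\label{cor:glue}
For each $n\ge5$, there are oriented compact connected $n$-manifolds $M_1,M_2$ with the following properties. All boundary components are $\pi_1$-injective with boundedly acyclic fundamental groups, $\|M_1,\partial M_1\|>0$, and glueing $M_1$ to~$M_2$ along their boundaries gives a closed manifold~$M'$ with $\|M'\|=0$.
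\end{cor}

\begin{proof}
Let $M$ be the manifold from Theorem~\ref{thm:B}~(i). Embed finite $2$-complexes in the interiors of $M_B$ and~$M_W$ so that the inclusions are $\pi_1$-isomorphisms. Let $R=R_B\sqcup R_W$ be the union of disjoint closed regular neighbourhoods, and put $M_1:=M\setminus\operatorname{int}R$. As the codimension is at least~$3$, we have $\pi_1(M_1)=G$, and the boundary components have fundamental groups $B$ and~$W$. The map $H^n_b(M,R)\to H^n_b(M)$ is surjective, so a bounded class detecting~$[M]$ gives one detecting $[M_1,\partial M_1]$.

By interior surgeries on $R_B\mathbin\#R_W$, as above, we obtain a manifold~$M_2$ with boundary~$\partial R$ and $\pi_1(M_2)=\LV(G)$, whose boundary components induce the inclusions $B,W\le G\le\LV(G)$. Cutting $M'=M_1\cup M_2$ along the two necks leaves a manifold with fundamental group~$\LV(G)$. For each neck, the two embeddings of~$C$ are conjugate in~$\LV(G)$. After a change of stable letters, we therefore obtain
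\[
\pi_1(M')\cong\LV(G)*_C(C\times F_2),
\]
where $F_2$ is free of rank~$2$. By the Mayer--Vietoris sequence, the $n$-th homology of this group is spanned by classes from~$\LV(G)$ and by products of classes of~$C$ with circles. All of these have seminorm zero, so $\|M'\|=0$.
\end{proof}

\end{document}
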